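\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,amscd}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\md}{\operatorname{mod}}
\newcommand{\smd}{\operatorname{\underline{mod}}}
\newcommand{\sHom}{\operatorname{\underline{Hom}}}
\newcommand{\sEnd}{\operatorname{\underline{End}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\lra}{\longrightarrow}

\title[Invariance of simple-minded systems]{Stable invariance of
simple-minded systems via weak kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koenig and Liu proved that a stable equivalence between artin algebras sends
simple-minded systems to simple-minded systems. An elementary proof is given,
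for arbitrary artin algebras and arbitrary stable equivalences. Functor
categories and their injective objects are replaced by a pullback and a
computation in a local ring.
\end{abstract}

\maketitle

\section{Introduction}

A module over an artin algebra $A$ is built from simple modules by short exact
sequences. The stable category $\smd A$ does not come with such sequences, and
an equivalence $\alpha:\smd A\to\smd B$ is only required to respect morphisms.
It is therefore not evident that $\alpha$ respects any notion of generation by
extensions. Koenig and Liu \cite{KL} introduced simple-minded systems, which
are orthogonal families of modules generating in such a sense, and showed that
every stable equivalence preserves them \cite[Theorem 3.2]{KL}.

Their proof takes place in the category of finitely presented functors on
$\smd A$, and it rests on three results of Auslander and Reiten. The injective
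objects of this category are the functors $\mathrm{Ext}^1_A(-,X)$. A short
exact sequence without split summands provides minimal projective and injective
presentations of an associated functor \cite[Proposition 2.1]{AR}. Finally,
$\alpha$ carries $\mathrm{Ext}^1_A(-,X)$ to $\mathrm{Ext}^1_B(-,\alpha(X))$ for
indecomposable non-injective $X$ outside an exceptional class
\cite[Lemma 3.4]{AR}; that class is then dealt with in \cite[Lemma 3.1]{KL}.

\emph{The purpose of this note is to prove the invariance theorem directly,
without any of these results.}

We use the Krull--Schmidt theorem and the basic properties of almost split
sequences, which already enter the definition of a simple-minded system. No
theorem about stable equivalences is needed; in particular, we do not have to
know how $\alpha$ acts on almost split sequences. The idea is as follows. The
kernel of an epimorphism becomes a weak kernel in the stable category, and
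equivalences preserve weak kernels. This alone is not enough, since it gives no
control over a summand $N$ of the kernel whose inclusion factors through a
projective module. But a suitable pullback turns this inclusion into the left
almost split map starting at $N$, and the latter is non-zero in the stable
category unless $N$ is projective or a node (Proposition \ref{kernel}). The
theorem follows by induction (Theorem \ref{main}).

There are other approaches in more special situations. Dugas \cite{D} defined
simple-minded systems in triangulated categories. Invariance is then formal,
but only for self-injective algebras and triangle equivalences. Nitsche
\cite{N} also combines exact sequences with almost split sequences by pushouts
and pullbacks; he transports perfect exact sequences under assumptions on nodes
and on the depth of the maps. The statement of Proposition \ref{kernel} is
essentially the Claim in the proof of \cite[Theorem 3.2]{KL}, which goes back
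to \cite{AR}. Our contribution is its proof, whose last step is modelled on
Schanuel's lemma.

Section 2 contains the definition and two short lemmas, and Section 3 the
proof. We spell out one convention that is tacit in \cite{KL}. It matters only
for algebras with nodes, and Remark \ref{sharp} shows that it excludes
precisely the systems for which invariance fails.

\section{Definition and elementary facts}

Algebras are artin algebras, modules are finitely generated left modules, and
maps are composed from right to left. The stable category $\smd A$ is the
quotient of $\md A$ by the maps factoring through projective modules; the class
of $f$ is written $\underline f$. If $N$ is indecomposable and not projective,
then $\sEnd_A(N)$ is a non-zero quotient of the local ring
$\mathrm{End}_A(N)$. So it is local, and an endomorphism of $N$ is invertible
in $\smd A$ if and only if it is invertible in $\md A$.

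A stable equivalence is any equivalence $\alpha:\smd A\to\smd B$. As usual, the
modules $\alpha(M)$ are chosen without non-zero projective summands. Then, up
to isomorphism of modules, $\alpha$ respects direct sums and gives a bijection
between the indecomposable non-projective modules.

Each indecomposable non-injective module $N$ is the first term of an almost
split sequence
\[
0\lra N\stackrel{j}{\lra}E\stackrel{p}{\lra}C\lra 0 .
\]
This sequence does not split, and it has the following properties
\cite[Chapter V, Sections 1 and 5]{ARS}.
\begin{itemize}
\item[(A1)] A map starting at $N$ is a split monomorphism or factors through
$j$.
\item[(A2)] The map $j$ is irreducible: if $j=j''j'$, then $j'$ is a split
monomorphism or $j''$ is a split epimorphism.
\end{itemize}
If $E$ is projective and $N$ is not, then $N$ is called a \emph{node}. Let
$e(A)$ consist of the finite direct sums of nodes and of indecomposable
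projective non-injective $A$-modules.

For a class $\cS$ of $A$-modules, $\gen{\cS}=\gen{\cS}_1$ denotes its closure
under finite direct sums and direct summands. For $n\geq2$, let $\gen{\cS}_n$
be the same closure of the class of indecomposable modules $Y$ admitting an
exact sequence
\[
\tag{$\dag$} 0\lra X\lra Y\oplus P\lra Z\lra 0
\]
with $X\in\gen{\gen{\cS}_{n-1}\cup e(A)}$, $Z\in\gen{\cS}$ and $P$ projective.
Taking $X=P=0$ shows that $\gen{\cS}\subseteq\gen{\cS}_n$ for all $n$.

\begin{Def}[{\cite[Definition 2.1]{KL}}]\label{sms}
A class $\cS$ of $A$-modules without non-zero projective summands is a
\emph{simple-minded system} if it has two properties.

(1) (orthogonality) The ring $\sEnd_A(S)$ is a division ring for each
$S\in\cS$, and $\sHom_A(S,T)=0$ for distinct $S,T\in\cS$.

(2) (generation) Each indecomposable non-projective module $Y$ lies in some
$\gen{\cS}_n$.

It is understood in (2) that $Y$ is not used to generate itself: if
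$Y\notin\gen{\cS}$, then $(\dag)$ can be chosen so that $Y$ is not a summand of
$X$.
\end{Def}

The last sentence is the convention mentioned in the introduction. It is
assumed in the proof of \cite[Proposition 2.7(2)]{KL}, which says that a
simple-minded system contains all nodes. By Lemma \ref{nodes} below it is in
fact equivalent to that statement.

A morphism $f$ in an additive category is a \emph{weak kernel} of $g$ if $gf=0$
and every $y$ with $gy=0$ factors through $f$. The first lemma is well known;
for part (1) see, for instance, \cite[Lemma 8.1]{MZ}.

\begin{Lem}\label{weak}
Let $0\to X\stackrel{f}{\to}Y\stackrel{g}{\to}Z\to0$ be exact in $\md A$.

$(1)$ In $\smd A$, the morphism $\underline f$ is a weak kernel of
$\underline g$.

$(2)$ Let $0\to X\to W\stackrel{q}{\to}C\to0$ be the pullback of the sequence
along a map $h:C\to Z$. A morphism $\underline c:M\to C$ factors through
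$\underline q$ if and only if $\underline{hc}$ factors through $\underline g$.
\end{Lem}

\begin{proof}
Suppose that $z:M\to Z$ and $y:M\to Y$ satisfy $\underline z=\underline{gy}$.
Then $z-gy$ factors through a projective module. As $g$ is surjective,
$z-gy=gs$ for some $s$ factoring through the same projective module. So we may
arrange $z=gy$ without changing $\underline y$. Now take $z=0$ and use the
universal property of the kernel, or take $z=hc$ and use that of the pullback.
The remaining assertions hold because $gf=0$ and $hq$ factors through $g$.
\end{proof}

\begin{Lem}\label{nodes}
Suppose that each indecomposable non-projective module lies in some
$\gen{\cS}_n$. Then the following are equivalent.

{\rm(a)} The convention in Definition \ref{sms} is satisfied.

{\rm(b)} Each indecomposable non-projective module has a non-zero morphism in
$\smd A$ to an object of $\gen{\cS}$.

{\rm(c)} Each node lies in $\gen{\cS}$.
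\end{Lem}

\begin{proof}
(a)$\Rightarrow$(b). For $Y\in\gen{\cS}$ take the identity. Otherwise take the
map $Y\to Z$ in $(\dag)$. If it were zero in $\smd A$, then the identity of $Y$
would factor through $X$ there, by Lemma \ref{weak}(1), and $Y$ would be a
summand of $X$.

(b)$\Rightarrow$(c). By (A1), a map starting at a node is a split monomorphism
or factors through a projective module.

(c)$\Rightarrow$(a). Given $Y\notin\gen{\cS}$ indecomposable and
non-projective, take $n$ minimal with $Y\in\gen{\cS}_n$. Then $Y$ lies neither
in $\gen{\cS}_{n-1}$ nor in $e(A)$, so it is not a summand of $X$.
\end{proof}

\section{Kernels and invariance under stable equivalences}

Throughout this section, $\alpha:\smd A\to\smd B$ is a stable equivalence
between artin algebras. We first compare the kernels of two epimorphisms that
correspond to each other under $\alpha$.

\begin{Prop}\label{kernel}
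Let
\[
0\lra X\stackrel{f}{\lra}Y\stackrel{g}{\lra}Z\lra0
\qquad\text{and}\qquad
0\lra X'\stackrel{f'}{\lra}Y'\stackrel{g'}{\lra}Z'\lra0
\]
be exact in $\md A$ and in $\md B$, respectively. Suppose that there are
isomorphisms $\alpha(Y)\simeq Y'$ and $\alpha(Z)\simeq Z'$ in $\smd B$ which
identify $\alpha(\underline g)$ with $\underline{g'}$. Then each indecomposable
non-projective summand $N$ of $X'$ is a node or is isomorphic to a summand of
$\alpha(X)$.
\end{Prop}

\begin{proof}
Assume that $N$ is not isomorphic to a summand of $\alpha(X)$. Then the radical
$J$ of the local ring $\sEnd_B(N)$ contains every endomorphism factoring
through $\alpha(X)$.

Write $X'=N\oplus L$ and $f'=(f_1,f_2)$. By Lemma \ref{weak}(1),
$\alpha(\underline f)$ is a weak kernel of $\underline{g'}$, so
$\underline{f_1}$ factors through $\alpha(X)$. Hence the monomorphism $f_1$
does not split. Thus $N$ is not injective, there is an almost split sequence
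$0\to N\stackrel{j}{\to}E\stackrel{p}{\to}C\to0$, and $f_1=tj$ for some $t$ by
(A1). We obtain a commutative diagram with exact rows in $\md B$,
\[
\begin{CD}
0@>>>N\oplus L@>{j\oplus1}>>E\oplus L@>{(p,0)}>>C@>>>0\\
@. @| @VV{(t,f_2)}V @VV{h}V @.\\
0@>>>N\oplus L@>{f'}>>Y'@>{g'}>>Z'@>>>0,
\end{CD}
\]
where $h$ is the induced map. Since the left vertical map is the identity, the
upper row is the pullback of the lower one along $h$.

Now form the corresponding pullback over $A$. As $\alpha$ is an equivalence,
there is a map $h_0:C_0\to Z$ in $\md A$ and an isomorphism
$\alpha(C_0)\simeq C$ in $\smd B$ identifying $\alpha(\underline{h_0})$ with
$\underline h$. Pull the given sequence of $A$-modules back along $h_0$ and
apply $\alpha$. This yields morphisms
\[
\alpha(X)\stackrel{i}{\lra}W\stackrel{q}{\lra}C
\]
in $\smd B$. We compute in this category, omitting the underlines.

Lemma \ref{weak}(2), used once over $A$ and once over $B$, shows that for any
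morphism $c$ ending at $C$,
\[
c\text{ factors through }q\iff hc\text{ factors through }g'
\iff c\text{ factors through }p .
\]
In particular, $p=qa$ and $q=pb$ for some $a:E\to W$ and $b:W\to E$. Therefore
\[
q(aj)=0,\qquad p(bi)=0,\qquad p(1-ba)=0 .
\]
By Lemma \ref{weak}(1), $i$ is a weak kernel of $q$ and $j$ is a weak kernel of
$p$. So there are $u:N\to\alpha(X)$, $v:\alpha(X)\to N$ and $r:E\to N$ with
\[
aj=iu,\qquad bi=jv,\qquad 1-ba=jr .
\]
It follows that
\[
j=baj+jrj=j(vu+rj).
\]
Here $vu\in J$ since it factors through $\alpha(X)$, and $rj\in J$ since the
almost split sequence does not split. Hence $1-vu-rj$ is invertible, and $j=0$
in $\smd B$.

This means that the module map $j$ factors as $N\to Q\to E$ with $Q$
projective. The first map is not a split monomorphism, because $N$ is not
projective. By (A2), $E$ is a summand of $Q$. Thus $N$ is a node.
\end{proof}

\begin{Thm}[{\cite[Theorem 3.2]{KL}}]\label{main}
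If $\cS$ is a simple-minded system over $A$, then $\alpha(\cS)$ is a
simple-minded system over $B$.
\end{Thm}

\begin{proof}
Any equivalence preserves orthogonality and condition (b) of Lemma
\ref{nodes}. It therefore suffices to show that
$\alpha(Y)\in\gen{\alpha(\cS)}_n$ for each indecomposable non-projective
$Y\in\gen{\cS}_n$. We use induction on $n$, the case $n=1$ being clear.

Let $n\geq2$, and take a sequence $(\dag)$ for $Y$, with epimorphism $g$. By
Lemma \ref{nodes}, the nodes of $A$ lie in
$\gen{\cS}\subseteq\gen{\cS}_{n-1}$. So all indecomposable non-projective
summands of $X$ lie in $\gen{\cS}_{n-1}$, and
$\alpha(X)\in\gen{\alpha(\cS)}_{n-1}$ by induction.

Represent $\alpha(\underline g)$ by a module map $\alpha(Y)\to\alpha(Z)$, and
add a projective cover $P'\to\alpha(Z)$ to obtain an exact sequence
\[
0\lra X'\lra\alpha(Y)\oplus P'\lra\alpha(Z)\lra0 .
\]
By Proposition \ref{kernel}, each indecomposable summand of $X'$ is projective,
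a node, or a summand of $\alpha(X)$. Hence $X'=K\oplus I$, where
$K\in\gen{\gen{\alpha(\cS)}_{n-1}\cup e(B)}$ and $I$ is projective and
injective. Being injective, $I$ splits off the middle term. Factoring it out
gives, by the Krull--Schmidt theorem, an exact sequence
\[
0\lra K\lra\alpha(Y)\oplus P''\lra\alpha(Z)\lra0
\]
with $P''$ projective. As $\alpha(Z)\in\gen{\alpha(\cS)}$, we conclude that
$\alpha(Y)\in\gen{\alpha(\cS)}_n$.
\end{proof}

The following remark is not needed for the proof. It shows that the convention
in Definition \ref{sms} costs no generality.

\begin{Rem}\label{sharp}
(1) Without the convention, each node $N$ would be generated by the sequence
$0\to N\to N\to0\to0$, and the theorem would be false. Let $k$ be a field, let
$A=k[x]/(x^2)\times k[x]/(x^2)$, and let $B=H\times H$, where $H$ is the path
algebra of $1\to2$ over $k$. Both stable categories are equivalent to
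$\md k\times\md k$. The only indecomposable non-projective $A$-modules are the
two simple ones, and both are nodes. So either one alone would form a
simple-minded system. Its image over $B$ satisfies condition (c) of Lemma
\ref{nodes}, since $B$ has no nodes, but violates (b). Hence the image does not
generate.

(2) The same happens whenever the convention is violated. Let $\cS$ satisfy
conditions (1) and (2) of Definition \ref{sms} but not the convention, so that
(b) fails for $\cS$. By Mart\'{\i}nez-Villa \cite[Theorem 2.10]{MV}, every
artin algebra is stably equivalent to one without nodes. The image of $\cS$
under such an equivalence satisfies (c) and violates (b), so it does not
generate. Thus Theorem \ref{main} covers every class for which conditions (1)
and (2) are preserved by all stable equivalences.
\end{Rem}

\end{document}
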